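\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\avg}{avg}
\newcommand{\R}{\mathbb R}
\newcommand{\HQ}{\mathcal H^Q}
\newcommand{\id}{\mathrm{id}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Optimal dilatation bounds in metric spaces]{Optimal dilatation bounds for quasiregular mappings between metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30L10, 30C65, 28A78, 46E36}
\keywords{quasiregular mapping, branched covering, linear dilatation, Hausdorff measure, locally bounded geometry, Laakso space}

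\begin{abstract}
We find the exact constant in the passage from the metric to the analytic and geometric definitions of quasiregularity. For Hausdorff $Q$-measures, a metrically $H$-quasiregular mapping has outer dilatation at most $\min_{u\ge0}(H+u)^Q/(1+u)$ as soon as its source has finite upper density. The same bound holds for the inner dilatation when the target has finite upper density. No doubling, lower mass bound or bounded turning is assumed. For every $Q>1$ and $H\ge1$, equality occurs between Ahlfors regular Loewner spaces.

Guo and Williams proved that nine definitions of quasiregularity are quantitatively equivalent in spaces of locally bounded geometry. We show that the dilatations obey the Euclidean inequalities there, up to multiplicative constants. For the analytic and geometric definitions, one of the two spaces needs only finite upper density.
\end{abstract}

\maketitle
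\tableofcontents

\section{Introduction}

By a \emph{branched covering} we mean a continuous open map $f\colon X\to Y$ with discrete fibers such that every point has a neighborhood $U$ of finite multiplicity $N(f,U)=\sup_y\#(f^{-1}(y)\cap U)$. When $X$ and $Y$ are metric spaces, put
\[
H_f(x,r)=\frac{\sup\{d(f(x),f(z)):d(x,z)=r\}}{\inf\{d(f(x),f(z)):d(x,z)=r\}}.
\]
The upper and lower limits of this ratio as $r\to0$ are the linear dilatations $H_f(x)$ and $h_f(x)$. Let $U(x,r)$ be the $x$-component of $f^{-1}(B(f(x),r))$. The ratio of the largest to the smallest distance from $x$ to a point of $\partial U(x,r)$ gives in the same way the inverse dilatations $H_f^*(x)$ and $h_f^*(x)$.

Throughout, $Q>1$, and $X,Y$ are separable, locally compact, connected and locally connected metric spaces with more than one point. Their Hausdorff measures $\mu=\HQ_X$ and $\nu=\HQ_Y$, defined by the sums $\sum(\diam E_i)^Q$, are assumed to be locally finite.

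\begin{definition}[\cite{GW}]
A branched covering is \emph{metrically $H$-quasiregular} if $H_f<\infty$ at every point and $H_f\le H$ at $\mu$-almost every point.
\end{definition}

The analytic definitions use the measure $\lambda(A)=\int_Y\#(f^{-1}(y)\cap A)\,d\nu(y)$ and the pullback space $X^f$ of \cite{GW}. This is $X$ with the distance $\inf\diam f(E)$, where $E$ runs over the continua joining two given points. The \emph{outer dilatation} $K_O(f)$ is the least $K$ such that
\[
f\in N^{1,Q}_{\loc}(X,Y)\quad\text{and}\quad|\nabla f|^Q\le K\,d\lambda/d\mu\quad\mu\text{-a.e.}
\]
The \emph{inner dilatation} $K_I(f)$ is the least $K$ such that the identity $\iota\colon(X^f,\lambda)\to X$ satisfies
\[
\iota\in N^{1,Q}_{\loc}(X^f,X)\quad\text{and}\quad|\nabla\iota|^Q\le K\,d\mu/d\lambda\quad\lambda\text{-a.e.}
\]
Either number is infinite if there is no such $K$. For a homeomorphism, $K_I(f)=K_O(f^{-1})$. By \cite[Theorem A i)]{GW}, which extends \cite{W1}, the same constants serve in the geometric definitions, that is, in the $K_O$-inequality and in Poletsky's inequality.

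In $\R^n$, with $H$ the essential supremum of $H_f$, differentiability and linear algebra give
\begin{equation}\label{eq:euclid}
H\le K_O,\,K_I\le H^{n-1},\qquad K_I\le K_O^{n-1},\qquad K_O\le K_I^{n-1};
\end{equation}
see \cite{Ri}. For homeomorphisms between spaces of locally $Q$-bounded geometry, the equivalence of the definitions is due to Heinonen and Koskela \cite{HK} and to Heinonen, Koskela, Shanmugalingam and Tyson \cite{HKST1}. Without a Poincar\'e inequality, analytic and geometric properties were derived from quasisymmetry in \cite{Ty} and \cite[Theorem 8.8]{HKST1}. In Ahlfors regular spaces they were derived from the metric definition by Balogh, Koskela and Rogovin \cite{BKR} and by Williams \cite{W2}. Lahti and Zhou \cite{LZ} made the regularity assumptions pointwise. They require a doubling majorant of the source measure and positive lower density in the target, and they bound $K_O$ by a multiple of $\|h_f\|_\infty^Q$.

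For branched coverings the reference result is \cite[Theorem A]{GW}. It states that nine definitions (four metric, two analytic and three geometric) are quantitatively equivalent when both spaces have locally $Q$-bounded geometry. It also derives the analytic definitions from an everywhere bound on $h_f$ or $h_f^*$, when both spaces are locally Ahlfors regular and $Y$ has bounded turning. The constants are far from \eqref{eq:euclid}. The covering argument there loses a factor $h_f^{2Q}$, and the return to the metric definitions rests on logarithmic modulus estimates, which give exponential bounds.

\subsection{Main results}

We say that a space has \emph{finite upper density} if $\limsup_{r\to0}r^{-Q}\HQ(B(y,r))<\infty$ at each of its points. No uniformity is required. For $H\ge1$ let
\[
\Psi_Q(H)=\min_{u\ge0}\frac{(H+u)^Q}{1+u}=
\begin{cases}H^Q,&H\le Q,\\[2pt]
\dfrac{Q^Q}{(Q-1)^{Q-1}}\,(H-1)^{Q-1},&H\ge Q.\end{cases}
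\]
Thus $\Psi_Q(1)=1$ and $\Psi_Q(H)\le eQH^{Q-1}$.

\begin{thmA}\label{A}
Let $f\colon X\to Y$ be metrically $H$-quasiregular.
\begin{itemize}
\item[i).] If $X$ has finite upper density, then $K_O(f)\le\Psi_Q(H)$.
\item[ii).] If $Y$ has finite upper density, then $K_I(f)\le\Psi_Q(H)$.
\end{itemize}
Without any density assumption, each of $K_O(f)$ and $K_I(f)$ is either infinite or at most $\Psi_Q(H)$.
\end{thmA}

The bound involves no data of the spaces, and in each part one space is subject only to the standing assumptions. When the image of the branch set is null, \cite[Theorem A iv)]{GW} turns ii) into V\"ais\"al\"a's inequality with the constant $\Psi_Q(H)$.

The next theorem supplies the remaining inequalities of \eqref{eq:euclid}.

\begin{thmA}\label{B}
Let $f\colon X\to Y$ be a branched covering.
\begin{itemize}
\item[i).] If $X$ has locally $Q$-bounded geometry and $Y$ has finite upper density, then $K_I(f)\le CK_O(f)^{Q-1}$.
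\item[ii).] If $Y$ has locally $Q$-bounded geometry and $X$ has finite upper density, then $K_O(f)\le CK_I(f)^{Q-1}$.
\item[iii).] Let both spaces have locally $Q$-bounded geometry, and let one of $K_O(f)$, $K_I(f)$ be finite. If $K$ is either of these numbers, and $H$ is the essential supremum of any one of $H_f,h_f,H_f^*,h_f^*$, then
\[
C^{-1}H\le K\le CH^{Q-1}.
\]
Moreover, the four functions agree almost everywhere up to the factor $C$.
\end{itemize}
Here $C$ depends only on $Q$ and on the data of the space or spaces assumed to have bounded geometry.
\end{thmA}

An Ahlfors $Q$-regular measure is comparable to $\HQ$. So part iii) applies to every mapping covered by the equivalence theorem \cite[Theorem A iii)]{GW}. Diagonal maps of $\R^n$ show that all exponents in Theorem \ref{B} are optimal when $Q=n$ is an integer. The qualitative forms of i) and ii) are obtained in \cite{GW} when the second space is Ahlfors regular and linearly locally connected; for surfaces, compare \cite{Ra}.

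Finally, Theorem \ref{A} is exact, and it needs both the upper limit and a density assumption.

\begin{thmA}\label{C}
\leavevmode
\begin{itemize}
\item[i).] For every $Q>1$ and $H\ge1$ there is a bi-Lipschitz homeomorphism $f$ between compact Ahlfors $Q$-regular spaces with a $(1,1)$-Poincar\'e inequality such that $H_f\le H$ and $H_{f^{-1}}\le H$ everywhere, and $K_O(f)=K_I(f^{-1})=\Psi_Q(H)$.
\item[ii).] For every $Q>1$, among homeomorphisms between such spaces with $h_f\equiv1$, the dilatation $K_O(f)$ is unbounded.
\item[iii).] For integers $Q\ge2$, the density assumptions cannot be omitted from Theorem \ref{A} i), ii) or from Theorem \ref{B} i), ii).
\end{itemize}
\end{thmA}

Part iii) rests on an example of Romney \cite{Ro}. We do not determine the best multiplicative constants in Theorem \ref{B}. By Theorem \ref{C} ii), the one in Theorem \ref{B} iii) must depend on the data.

The main new tool is Proposition \ref{prop:steiner}, which replaces linear algebra. We take sets that are almost extremal for the Hausdorff measure of one space, move them to the other space, and thicken them. The added volume is bounded above by means of diameters. It is bounded below because curves have to cross the added layer.

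\subsection{Structure of the paper}
Section \ref{sec:prelim} sets up a notation that treats $K_O$ and $K_I$ at once. Section \ref{sec:steiner} contains the main inequality. Theorems \ref{A}, \ref{B} and \ref{C} are proved in Sections \ref{sec:metric}, \ref{sec:BG} and \ref{sec:examples}, respectively.

\section{Preliminaries}\label{sec:prelim}

We refer to \cite{HKST2} and \cite[Sections 2--3]{W1} for modulus, Fuglede's lemma and minimal weak upper gradients. The exponent is always $Q$, and $f\colon X\to Y$ is a branched covering.

\subsection{Normal domains and pieces}
A relatively compact domain $U\subset X$ is \emph{normal} if $f(\partial U)=\partial f(U)$. The sets $U(x,r)$ with $r$ small are normal and shrink to $x$, so we may fix a countable base of normal domains. For such a domain, $f\colon U\to f(U)$ is proper and open. Every path in $f(U)$ has a lift in $U$ starting from any preimage of its initial point \cite{Fl}.

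Put $U^1=\{x\in U:f^{-1}(f(x))\cap U=\{x\}\}$. This set is closed in $U$ because $f$ is open. The countably many sets $U^1$ cover $X$ because $f$ is discrete. Hence $X$ is a countable union of compact sets on which $f$ is injective. A Borel subset of a compact set on which $f$ is injective will be called a \emph{piece}.

\subsection{A symmetric notation}
Let $(p,q)$ stand for either $(\id,f)$ or $(f,\id)$. Write
\[
Z_{\id}=X,\quad Z_f=Y,\quad m_{\id}=\mu,\quad m_f=\lambda,\quad d_p(x,z)=d(p(x),p(z)),
\]
and $\diam_pE=\diam p(E)$. On a piece $A$ the distances $d_p$ and $d_q$ are uniformly equivalent, and $m_p(A)=\HQ(p(A))$.

Once $(p,q)$ is fixed, a \emph{curve} is a path $\gamma\colon[0,\ell]\to X$, $\ell>0$, such that $p\circ\gamma$ is parametrized by arc length. The length of a path in $X^f$ equals that of its image in $Y$. So these are the nonconstant rectifiable curves of $X$ or of $X^f$, and we take modulus with respect to $m_p$. A family has modulus zero exactly when some nonnegative Borel function in $L^Q_{\loc}$ has infinite integral over all its members; the function can be taken in $L^Q$. Composing it with $p$, or taking its supremum over the fibers of $p$, shows that $\Gamma$ has modulus zero if and only if $p(\Gamma)$ does.

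A Borel function $g\ge0$ is a \emph{weak upper gradient for $(p,q)$} if
\[
d_q(\gamma(0),\gamma(\ell))\le\int_0^\ell g(\gamma(t))\,dt
\]
for almost every curve. If there is one in $L^Q_{\loc}(m_p)$, we say that $G_{pq}$ \emph{exists}, and $G_{pq}$ denotes the minimal one. Let $J_{pq}=dm_q/dm_p$, and let $K_{pq}\in[0,\infty]$ be the least $K$ such that $G_{pq}$ exists and $G_{pq}^Q\le KJ_{pq}$ $m_p$-a.e. Then $K_{\id,f}=K_O(f)$ and $K_{f,\id}=K_I(f)$.

Fix a Borel set $X_0$ on which $\mu$ and $\lambda$ are equivalent and off which they are mutually singular. Almost everywhere on $X_0$ we have $J_{pq}J_{qp}=1$. We say that $(p,q)$ has \emph{finite distortion} if $G_{pq}$ exists and vanishes $m_p$-a.e.\ on every $m_q$-null set. This is a local property, and it holds if $K_{pq}<\infty$. When it holds, the inequality $G_{pq}^Q\le KJ_{pq}$ has to be checked on $X_0$ only.

\begin{lemma}\label{lem:continuum}
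Suppose that $G_{pq}$ exists. For $m_p$-a.e.\ $x$ and every $0\le v<G_{pq}(x)$ there is a nondegenerate continuum $E\ni x$ with $d_q(x,z)\ge v\,d_p(x,z)$ for all $z\in E$.
\end{lemma}

\begin{proof}
Let $D(x)$ be the supremum of those $v$ for which such a continuum exists. For fixed $v$, the points that admit one of diameter at least $1/n$ inside a given compact set form a compact set. So $D$ is Borel.

For almost every curve, $q\circ\gamma$ is absolutely continuous and its metric speed satisfies $v(t)\le G_{pq}(\gamma(t))$ a.e. For a.e.\ $t$, the quotient $d_q(\gamma(t),\gamma(t+s))/d_p(\gamma(t),\gamma(t+s))$ tends to $v(t)$ as $s\to0$, so also $v(t)\le D(\gamma(t))$. Thus $\min\{G_{pq},D\}$ is a weak upper gradient, and $G_{pq}\le D$ a.e.
\end{proof}

\subsection{Hausdorff measure}
We use the following density theorem \cite[2.10.18]{Fe}. In a separable metric space with locally finite $\HQ$, almost every point $y$ satisfies
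\begin{equation}\label{eq:density}
\lim_{r\to0}\ \sup\Big\{\frac{\HQ(E)}{(\diam E)^Q}:y\in E,\ 0<\diam E<r\Big\}\le1 .
\end{equation}
In particular, at such a point $\HQ(B(y,r))\le(2^Q+1)r^Q$ for all small $r$.

\subsection{Locally bounded geometry}
A space $Z$ has \emph{locally $Q$-bounded geometry} if it is locally Ahlfors $Q$-regular and supports a local $(1,Q)$-Poincar\'e inequality, with uniform constants, called its data; see \cite[Section 9]{HKST1} and \cite{GW}. We need four standard facts about such a space. In them the balls are small, $u$ is a continuous real function with weak upper gradient $g$, and $C$ depends only on $Q$ and the data.

\begin{itemize}
\item[(P1)] The usual telescoping of the Poincar\'e inequality gives
\[
\avg_{B(y,r)}|u-u(y)|\le Cr\sup_{s\le Cr}\big(\avg_{B(y,s)}g^Q\big)^{1/Q}.
\]
\item[(P2)] Let $F$ be a continuous map from an open subset of $Z$ to a metric space, with weak upper gradient $g\in L^Q_{\loc}$, and let $v>0$. Up to a null set, $\{g<v\}$ is a countable union of Borel sets on which $F$ is $Cv$-Lipschitz. This follows from (P1), applied to $u=d(F(\cdot),F(y))$ at pairs of nearby Lebesgue points of $g^Q$.
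\item[(P3)] Call a compact set $E\subset\overline B(y,R)$ \emph{large} if it has at least half the measure of $B(y,R)$, or if it meets the spheres about $y$ for an interval of radii of length $R/2$. Such a set has Hausdorff $1$-content at least $R/C$. By \cite[Theorem 5.9]{HK}, any two large sets satisfy
\[
\min_Eu-\max_{E'}u\le C\Big(\int_{B(y,CR)}g^Q\,d\HQ\Big)^{1/Q}.
\]
\item[(P4)] Given $y$ and a small $R>0$, each $y'\ne y$ close to $y$ can be joined to a point at distance $R$ from $y$ by a path in $\overline B(y,R)\setminus B(y,d(y,y')/C)$. This is part of linear local connectivity; see \cite[Theorem 3.13]{HK} and \cite[Section 9]{HKST1}.
\end{itemize}

\section{A volume inequality for upper gradients}\label{sec:steiner}

In this section $(p,q)$ is fixed, $G=G_{pq}$ and $J=J_{pq}$. Nothing beyond the standing assumptions is required of the spaces.

\subsection{Auxiliary results}
We construct upper gradients as weak limits, as in \cite{BKR,W1}. Treating the null set of large dilatation separately is an idea of \cite{W2}. To combine countably many pieces, we spread the distance between the end points of a curve over its parameter interval.

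For a curve $\gamma$ put $\varphi(t)=d_q(\gamma(0),\gamma(t))$ and $\psi(t)=\min_{[t,\ell]}\varphi$. The function $\psi$ is continuous and nondecreasing, and it is locally constant off the set $T_\gamma=\{\psi=\varphi\}$. Its Stieltjes measure $\sigma_\gamma$ therefore has no atoms, is carried by $T_\gamma$, and has total mass $d_q(\gamma(0),\gamma(\ell))$. For $t\in T_\gamma$ and $t'>t$,
\begin{equation}\label{eq:sigma1}
\sigma_\gamma([t,t'])\le\varphi(t')-\varphi(t)\le d_q(\gamma(t),\gamma(t')).
\end{equation}
Taking $t$ and $t'$ in $T_\gamma\cap\gamma^{-1}(E)$, we obtain for every Borel set $E\subset X$
\begin{equation}\label{eq:sigma2}
\sigma_\gamma(\gamma^{-1}(E))\le\diam_qE .
\end{equation}

\begin{definition}
A \emph{test sequence} for a piece $A$ is a sequence of Borel functions $\rho_k\colon Z_p\to[0,\infty]$, bounded in $L^Q(Z_p)$, such that
\[
\sigma_\gamma(I\cap\gamma^{-1}(A))\le\liminf_{k\to\infty}\int_I\rho_k\circ p\circ\gamma\,dt
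\]
for every curve $\gamma$ and every open interval $I\subset(0,\ell)$. It need only be defined for large $k$.
\end{definition}

\begin{lemma}\label{lem:limit}
Let the Borel function $\rho\ge0$ be the weak limit of a subsequence of a test sequence for $A$. Then
\begin{equation}\label{eq:control}
\sigma_\gamma(\gamma^{-1}(A))\le\int_{\gamma^{-1}(A)}\rho\circ p\circ\gamma\,dt
\end{equation}
for almost every curve. If $G$ exists, then $G\le\rho\circ p$ $m_p$-a.e.\ on $A$.
\end{lemma}

\begin{proof}
Apply the lemmas of Mazur and Fuglede to the tails of the subsequence. For almost every $\gamma$, the function $\rho\circ p\circ\gamma$ is integrable and $\sigma_\gamma(I\cap\gamma^{-1}(A))\le\int_I\rho\circ p\circ\gamma$ for all $I$. Approximating $\gamma^{-1}(A)$ from outside by open sets gives \eqref{eq:control}.

If $G$ exists, then \eqref{eq:sigma2}, applied to subarcs, shows that $\sigma_\gamma\le(G\circ\gamma)\,dt$ for almost every curve. Hence $\chi_A\,\rho\circ p+\chi_{X\setminus A}G$ is a weak upper gradient. The last claim follows from minimality.
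\end{proof}

\begin{lemma}\label{lem:criterion}
Let $X$ be a countable union of pieces $A$, each with a constant $M_A<\infty$ such that for every $\varepsilon>0$, every Borel set $A'\subset A$ has a test sequence with
\[
\limsup_{k\to\infty}\int\rho_k^Q\,d\HQ\le M_A\,m_q(A')+\varepsilon .
\]
Suppose that $M_A\le M<\infty$ whenever $m_p(A)$ and $m_q(A)$ are both positive. Then $(p,q)$ has finite distortion.
\end{lemma}

\begin{proof}
Refine the cover to a partition $\{A_i\}$ in which each set lies in a single layer of a compact exhaustion of $X$. Take a test sequence for $A_i$ with $\varepsilon=2^{-i}$, and a weak limit $\rho^i$ of a subsequence. Put $g=\rho^i\circ p$ on $A_i$. Summing \eqref{eq:control} over $i$ shows that $g$ is a weak upper gradient. Moreover,
\[
\int_{A_i}g^Q\,dm_p\le M\,m_q(A_i)+2^{-i},
\]
also when one of the two measures vanishes on $A_i$. So $g\in L^Q_{\loc}(m_p)$, and $G$ exists. If $S$ is a Borel set with $m_q(S)=0$, Lemma \ref{lem:limit} gives $\int_{S\cap A_i}G^Q\,dm_p\le\varepsilon$ for every $\varepsilon>0$.
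\end{proof}

\begin{lemma}\label{lem:steps}
Let $\rho_k\ge0$ be Borel and bounded in $L^Q(Z_p)$, let $A$ be a piece, and let $S$ be countable. Suppose that for every curve $\gamma$ and every $t\in(0,\ell)$ with $\gamma(t)\in A\setminus S$ there are $t_k>t$ with $t_k\to t$ and
\[
2d_q(\gamma(t),\gamma(t_k))\le\int_t^{t_k}\rho_k\circ p\circ\gamma
\]
for all large $k$. Then $(\rho_k)$ is a test sequence for $A$.
\end{lemma}

\begin{proof}
Fix $\gamma$ and $I$. Let $O_k$ be the union of all intervals $(t,t')\subset I$ for which $2\sigma_\gamma([t,t'])\le\int_t^{t'}\rho_k\circ p\circ\gamma$. A compact subset of $O_k$ is covered by finitely many of them with overlap at most two. Hence $\sigma_\gamma(O_k)\le\int_I\rho_k\circ p\circ\gamma$.

The left end point of such an interval either lies in $O_k$ or is an end point of one of the countably many components of $O_k$. Also $\sigma_\gamma(\gamma^{-1}(S))=0$ by \eqref{eq:sigma2}. So by \eqref{eq:sigma1}, $\sigma_\gamma$-almost every point of $I\cap\gamma^{-1}(A)$ lies in $O_k$ for all large $k$. Fatou's lemma completes the proof.
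\end{proof}

\subsection{The main inequality}
Counting the covering sets that a curve meets goes back to Gehring's proof of absolute continuity on lines \cite{Ge}. To obtain the exact constant, we use almost extremal sets in place of balls and count only the volume added by thickening them.

\begin{proposition}\label{prop:steiner}
Suppose that $G$ exists. Let $A\subset X_0$ be a Borel set, and let $L>0$ satisfy $d_p\le L\,d_q$ on $A\times A$. Then almost everywhere on $A$,
\begin{equation}\label{eq:steiner}
1+\tau G\le(L+\tau)^Q\,J\qquad\text{for all }\tau\ge0 .
\end{equation}
\end{proposition}

\begin{proof}
Fix $\tau>0$ and $\kappa>1$. By continuity in these parameters, it suffices to show that $1+\tau G\le\kappa^2(L+\tau)^QJ$ a.e.\ on $A$. Suppose that this fails on a set of positive measure. By \eqref{eq:density} and inner regularity, that set contains a compact piece of positive measure, again called $A$, on which $J$ is bounded and for which there is $r_0>0$ with
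\begin{equation}\label{eq:iso}
\HQ(E)\le\kappa(\diam E)^Q\quad\text{whenever }E\cap p(A)\ne\emptyset\text{ and }\diam E<r_0 .
\end{equation}
We reach a contradiction by proving
\begin{equation}\label{eq:integrated}
\int_A(1+\tau G)\,dm_p\le\kappa^2(L+\tau)^Q\,m_q(A).
\end{equation}

\emph{Step 1: almost extremal sets.} For large $k$, take a maximal disjoint family of compact sets $E_i\subset A$ such that
\[
0<\delta_i:=\diam_qE_i<1/k,\qquad\delta_i^Q\le\kappa\,m_q(E_i).
\]
The family is countable, and it covers almost all of $A$. Otherwise some compact $A'\subset A$ of positive measure would miss every $E_i$. By maximality, $m_q(E)\le\kappa^{-1}(\diam_qE)^Q$ for all small compact $E\subset A'$. The definition of Hausdorff measure would then give $m_q(A')\le\kappa^{-1}m_q(A')$, which is absurd. Let $A_0$ be the set of points covered for all the values of $k$ considered. It has full measure in $A$.

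\emph{Step 2: thickening.} Let $\Omega_i$ be the open $(\tau\delta_i/2)$-neighborhood of $p(E_i)$ in $Z_p$, and put
\[
\rho_k=\frac1\tau\sum_i\chi_{\Omega_i\setminus p(E_i)} .
\]
Since $\diam\Omega_i\le(L+\tau)\delta_i$, inequality \eqref{eq:iso} yields
\begin{equation}\label{eq:L1}
\tau\int\rho_k\,d\HQ\le\kappa^2(L+\tau)^Qm_q(A)-m_p(A).
\end{equation}

The sequence is also bounded in $L^Q$, by the duality argument of \cite{Bo} in the form used in \cite{GW}. Indeed, $\Omega_i$ lies in a ball $B_i$ of radius $(L+\tau)\delta_i$ centered in $p(E_i)$. By \eqref{eq:iso} and the bound on $J$, we have $\HQ(5B_i)\le C\,\HQ(p(E_i))$ with $C$ independent of $i$ and $k$. By the $5r$-covering lemma, the operator $\mathcal Mh(y)=\sup_{B_i\ni y}\avg_{B_i}|h|$ is of weak type $(1,1)$. It is therefore bounded on $L^{Q/(Q-1)}$, uniformly in $k$. The sets $p(E_i)$ are disjoint, so
\[
\int|h|\sum_i\chi_{B_i}\le C\int_{p(A)}\mathcal Mh\le C'\,m_p(A)^{1/Q}\|h\|_{Q/(Q-1)} .
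\]

\emph{Step 3: $(\rho_k)$ is a test sequence for $A_0$.} Fix $\gamma$, $I$ and a compact interval $I'\subset I$. Let $S_i=\{t\in I':p(\gamma(t))\in p(E_i)\}$. If $S_i\neq\emptyset$ and $k$ is large, the $(\tau\delta_i/2)$-neighborhood of $S_i$ lies in $I$. It has length at least $|S_i|+\tau\delta_i$, and $p\circ\gamma$ maps it into $\Omega_i$. As the sets $p(E_i)$ are disjoint,
\[
\int_I\rho_k\circ p\circ\gamma\ \ge\sum_{S_i\ne\emptyset}\delta_i-\frac{|I\setminus I'|}{\tau}\ \ge\ \sigma_\gamma(I'\cap\gamma^{-1}(A_0))-\frac{|I\setminus I'|}{\tau},
\]
where the last step is \eqref{eq:sigma2}. Let $k\to\infty$, and then let $I'$ increase to $I$.

Lemma \ref{lem:limit} now gives $\int_AG\,dm_p\le\int_{p(A)}\rho\le\limsup_k\int\rho_k$. Together with \eqref{eq:L1}, this is \eqref{eq:integrated}.
\end{proof}

\section{The metric definition}\label{sec:metric}

\subsection{Auxiliary results}

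\begin{proposition}\label{prop:metric}
If $f$ is metrically $H$-quasiregular and $Z_p$ has finite upper density, then $(p,q)$ has finite distortion.
\end{proposition}

\begin{proof}
For $n\ge1$ and $r_0>0$, consider the following conditions on a point $x$:
\begin{gather}
d_f(x,z)\le n\,d_f(x,w)\quad\text{whenever }d(x,z)=d(x,w)<r_0,\label{eq:c1}\\
\HQ(B(p(x),r))\le nr^Q\quad\text{for }0<r<r_0.\label{eq:c2}
\end{gather}
The first fails on a $\sigma$-compact set and the second on an open set, so both are Borel conditions. Every point satisfies them for some $n$ and $r_0$. By \eqref{eq:density}, we may take $n=\max\{H,2^Q\}+1$ outside the union of a $\mu$-null set and an $m_p$-null set. So $X$ is a countable union of pieces $A$ with fixed $n$ and $r_0$, and $n$ has this value unless $m_p(A)=0$ or $m_q(A)=0$. It remains to verify the hypothesis of Lemma \ref{lem:criterion} with $M_A=12^Qn^{2Q+1}$.

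Let $A'\subset A$ be Borel. For each large $k$, cover $A'$ by countably many sets $F_i\subset A'$ such that $r_i=\diam_pF_i$ and $s_i=\diam_qF_i$ are at most $1/k$ and $\sum s_i^Q\le m_q(A')+1/k$. Discard the singletons, and let $S$ be the countable set of points discarded for some $k$. Pick $x_i\in F_i$ and put
\[
\rho_k=6n^2\sup_i\frac{s_i}{r_i}\,\chi_{B(p(x_i),2r_i)} .
\]
By \eqref{eq:c2}, $\int\rho_k^Q\le M_A\sum s_i^Q$.

We check the hypothesis of Lemma \ref{lem:steps}. Let $x=\gamma(t)\in A'\setminus S$, and for a given $k$ let $x\in F_i$. Choose $w\in F_i$ with $d_p(x,w)\ge r_i/3$. Let $t_k$ be the first time after $t$ at which $d(x,\gamma(t_k))=d(x,w)$. Since $\gamma$ is constant on no interval, $t_k$ exists for large $k$ and tends to $t$. For either order of $p$ and $q$, condition \eqref{eq:c1} gives
\[
d_p(x,\gamma(t_k))\ge\frac{r_i}{3n},\qquad d_q(x,\gamma(t_k))\le ns_i .
\]
In particular $t_k-t\ge r_i/(3n)$. During the first $r_i/(3n)$ units of time after $t$, the path $p\circ\gamma$ stays in $B(p(x_i),2r_i)$. Therefore
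\[
\int_t^{t_k}\rho_k\circ p\circ\gamma\ge2ns_i\ge2d_q(\gamma(t),\gamma(t_k)).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{A}}
By Proposition \ref{prop:metric}, all three assertions follow once we show that $K_{pq}\le\Psi_Q(H)$ whenever $(p,q)$ has finite distortion. Write $G=G_{pq}$ and $J=J_{pq}$, and define the Borel function
\[
L(x)=\limsup_{w\to x}\frac{d_p(x,w)}{d_q(x,w)} .
\]

Consider a point $x\in X_0$ at which $H_f(x)\le H$, $G(x)>0$ and Lemma \ref{lem:continuum} applies. Let $0<v<G(x)$, and let $E$ be the continuum given by the lemma. For every $w$ close to $x$ there is $z\in E$ with $d(x,z)=d(x,w)=:r$. Then
\[
\frac{d_p(x,w)}{d_q(x,w)}\le H_f(x,r)\,\frac{d_p(x,z)}{d_q(x,z)}\le\frac{H_f(x,r)}{v}.
\]
Hence $L\le H/G$ almost everywhere on $X_0\cap\{G>0\}$.

For each rational $L_0>0$, the set $X_0\cap\{L<L_0\}$ is a countable union of Borel sets on which $d_p\le L_0d_q$. So Proposition \ref{prop:steiner} gives, almost everywhere on $X_0\cap\{G>0\}$,
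\[
1+\tau G\le(H/G+\tau)^QJ\qquad\text{for all }\tau\ge0 .
\]
With $\tau=u/G$ this reads $(1+u)G^Q\le(H+u)^QJ$. Minimizing over $u\ge0$ gives $G^Q\le\Psi_Q(H)J$. \qed

\section{Spaces of locally bounded geometry}\label{sec:BG}

Unless stated otherwise, in this section $Z_q$ has locally $Q$-bounded geometry and $K=K_{qp}<\infty$. We write $G'=G_{qp}$, $G=G_{pq}$ and $J=J_{pq}$.

\subsection{Auxiliary results}
We move functions to $Z_q$ by taking maxima over fibers, a device from \cite{MRV}. Let $U$ be a normal domain and $V=q(U)$. For a Borel function $g\ge0$ on $U$ put
\[
\widehat g(y)=\max\{g(z):z\in U,\ q(z)=y\},\qquad y\in V.
\]
Then $\int_V\widehat g^{\,Q}\,d\HQ\le\int_Ug^Q\,dm_q$. Let $F(y)=p(U\cap q^{-1}(y))$. We regard $F$ as a map into the compact subsets of $Z_p$, with the Hausdorff distance. For $x\in U^1$ we have $F(q(x))=\{p(x)\}$ and $\widehat g(q(x))=g(x)$.

\begin{lemma}\label{lem:push}
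The map $F$ is continuous and has the weak upper gradient $\widehat{G'}$. If $\phi\ge0$ is a Lipschitz function on $Z_p$ with a bounded upper gradient $h$, then $u_\phi=\widehat{\phi\circ p}$ is continuous and has the weak upper gradient $\widehat g$, where $g=(h\circ p)G'$.
\end{lemma}

\begin{proof}
Continuity holds because $q\colon U\to V$ is open and proper. For almost every rectifiable path $\beta$ in $V$, parametrized by arc length, every lift $\gamma$ has the property that $p\circ\gamma$ is absolutely continuous with speed at most $G'\circ\gamma$. Every point of $U$ over either end of $\beta$ is an end point of a lift. Both upper gradient inequalities follow.
\end{proof}

\begin{proposition}\label{prop:inverse}
If $Z_p$ has finite upper density, then $(p,q)$ has finite distortion, and almost everywhere on $X_0$
\begin{equation}\label{eq:cofactor}
G\le C\,(G')^{Q-1}J .
\end{equation}
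The constant depends only on $Q$ and the data of $Z_q$.
\end{proposition}

\begin{proof}
\emph{Step 1: a diameter estimate.} The assertions are local, so we may assume that $N=N(f,X)<\infty$. Cover $X$ by countably many pieces $A$, each contained in some $U^1$ and satisfying \eqref{eq:c2} with fixed $n$ and $r_0$. By \eqref{eq:density}, we may take $n=2^Q+1$ unless $m_p(A)=0$. Fix $A$ and $U$, and let $\xi$ be the image under $p$ of the finite measure $m_q|_U$.

We claim that there is $\Lambda\ge2$, depending only on $K,N,n,Q$ and the data, with the following property. If $x\in A$ and $r$ is sufficiently small, then
\begin{equation}\label{eq:diam}
(\diam_qE)^Q\le C_1\,\xi(B(p(x),\Lambda r))
\end{equation}
for every continuum $E\subset U$ that contains $x$ and on which $d_p(x,\cdot)\le r$.

Let $\phi$ be the truncation to $[0,1]$ of $\log(\Lambda r/d(p(x),\cdot))/\log\Lambda$. Summing \eqref{eq:c2} over dyadic annuli shows that $\phi$ has a bounded upper gradient $h$ with $\int h^Q\le Cn(\log\Lambda)^{1-Q}$. By Lemma \ref{lem:push}, $u_\phi$ has a weak upper gradient whose $Q$-th power has integral at most
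\[
\int_U(h\circ p)^Q(G')^Q\,dm_q\le K\int_U(h\circ p)^Q\,dm_p\le CKNn(\log\Lambda)^{1-Q}.
\]
Let $R=\diam_qE>0$. Since $x$ is the only point of its fiber in $\overline U$, the number $R$ is small when $r$ is. The set $q(E)$ is large in $\overline B(q(x),R)$, and $u_\phi=1$ on it. For $\Lambda$ big enough, (P3) shows that $\{u_\phi=0\}\cap\overline B(q(x),R)$ is not large. Thus
\[
R^Q\le C_1\HQ(\{u_\phi>0\})\le C_1\,m_q(\{z\in U:d_p(x,z)<\Lambda r\}),
\]
which is \eqref{eq:diam}.

\emph{Step 2: finite distortion.} Let $A'\subset A$ be Borel. Since $A\subset U^1$, we have $\xi(p(A'))=m_q(A')$. Choose an open set $O\supset p(A')$ with $\xi(O)\le m_q(A')+\varepsilon$. With $r=1/k$, put
\[
\rho_k(y)=\frac2r\Big(C_1\,\xi\big(O\cap B(y,(\Lambda+1)r)\big)\Big)^{1/Q}\quad\text{if }\dist(y,p(A))\le r,
\]
and $\rho_k(y)=0$ otherwise. For fixed $y'$, the points $y\in B(y',(\Lambda+1)r)$ with $\dist(y,p(A))\le r$ lie in a ball of radius $(2\Lambda+4)r$ centered in $p(A)$. So Fubini's theorem and \eqref{eq:c2} give, for large $k$,
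\[
\int\rho_k^Q\,d\HQ\le2^QC_1\,n\,(2\Lambda+4)^Q\,\xi(O).
\]
If $x=\gamma(t)\in A'$ and $k$ is large, then $B(p(x),\Lambda r)\subset O$, and \eqref{eq:diam} applies to $E=\gamma([t,t+r])$. Hence $r\rho_k\circ p\circ\gamma\ge2\diam_qE$ on $[t,t+r]$. By Lemma \ref{lem:steps} with $t_k=t+r$, the $\rho_k$ form a test sequence for $A'$. Lemma \ref{lem:criterion} shows that $(p,q)$ has finite distortion.

\emph{Step 3: the constant.} Apply (P2) to the maps $F$ associated with the countably many domains $U$. For $v>0$, it shows that $\{G'<v\}$ is, up to an $m_q$-null set, a countable union of Borel sets on which $d_p\le Cv\,d_q$. Proposition \ref{prop:steiner} with $L=\tau=Cv$ gives $G\le2^Q(Cv)^{Q-1}J$ a.e.\ on $X_0\cap\{G'<v\}$. Letting $v$ run through the positive rationals proves \eqref{eq:cofactor}.
\end{proof}

For homeomorphisms, the next comparison of pointwise Lipschitz constants with upper gradients is known; see \cite[Theorem 1.3]{W1}.

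\begin{lemma}\label{lem:lip}
If $Z_p$ also has locally $Q$-bounded geometry, then for $m_q$-a.e.\ $x$,
\[
\limsup_{z\to x}\frac{d_p(x,z)}{d_q(x,z)}\le CG'(x).
\]
\end{lemma}

\begin{proof}
We may assume that $x\in U^1$ and that $y=q(x)$ is a Lebesgue point of $(\widehat{G'})^Q$. Let $v>G'(x)$, and let $u=u_\phi$ with $\phi=d(p(x),\cdot)$. Then $u(y)=0$, and $\widehat{G'}$ is a weak upper gradient of $u$.

Fix a small $R$ with $\overline B(p(x),R)\subset p(U)$. Since $x$ is alone in its fiber in $\overline U$, there is $R'>0$ such that $d_q(x,w)\ge R'$ whenever $w\in U$ and $d_p(x,w)=R$. Let $z\ne x$ be close to $x$, so that $r=d_q(x,z)<R'/2$. Lift by $p$, starting at $z$, the path that (P4) provides for $p(x)$ and $p(z)$. The image of the lift under $q$ meets all spheres about $y$ with radii in $[r,2r]$, and $u\ge d_p(x,z)/C$ on this image.

On the other hand, (P1) shows that $u\le Cvr$ on at least half of $B(y,2r)$. By (P3),
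\[
d_p(x,z)/C-Cvr\le C\Big(\int_{B(y,Cr)}(\widehat{G'})^Q\Big)^{1/Q}\le Cvr .
\]
Let $z\to x$ and then $v\to G'(x)$.
\end{proof}

The last lemma is a version of the argument for Condition $N^{-1}$ in \cite{GW}. It needs only the standing assumptions on $Y$.

\begin{lemma}\label{lem:Ninv}
If $X$ has locally $Q$-bounded geometry and both $K_O(f)$ and $K_I(f)$ are finite, then $d\lambda/d\mu>0$ $\mu$-a.e. Equivalently, $\mu(X\setminus X_0)=0$.
\end{lemma}

\begin{proof}
Let $a=G_{\id,f}$ and $b=G_{f,\id}$. Along almost every curve of $X$, the length element of $X^f$ is at most $a$ times that of $X$. Also $\int(\rho a)^Q\,d\mu\le K_O(f)\int\rho^Q\,d\lambda$ for every Borel $\rho\ge0$. So a family of modulus zero in $X^f$ has modulus zero in $X$, and $ab\in L^Q_{\loc}(\mu)$ is a weak upper gradient of the identity of $X$.

By (P2), almost all of $\{a=0\}$ is covered by countably many sets on which the identity is $\frac12$-Lipschitz. Such a set has at most one point. Hence $a>0$ a.e., and the claim follows from $a^Q\le K_O(f)\,d\lambda/d\mu$.
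\end{proof}

\subsection{Proof of Theorem \ref{B}}
Almost everywhere on $X_0$ we have $(G')^QJ\le K$. Together with \eqref{eq:cofactor}, this gives
\begin{equation}\label{eq:three}
GG'\le CK,\qquad G^Q\le C(GG')^{Q-1}J\le CK^{Q-1}J .
\end{equation}
Since $(p,q)$ has finite distortion, $K_{pq}\le CK_{qp}^{Q-1}$. The choice $q=\id$ proves i), and $q=f$ proves ii).

In iii), both dilatations are now finite, and the results above hold for both orders of $p$ and $q$. Let $a=G_{\id,f}$ and $b=G_{f,\id}$. We claim that almost everywhere on $X_0$,
\begin{equation}\label{eq:sandwich}
ab\le h_f\le H_f\le Cab,\qquad ab\le h_f^*\le H_f^*\le Cab .
\end{equation}
Let $S_r$ be either the sphere $\{d(x,\cdot)=r\}$ or the set $\partial U(x,r)$, on which $d_f(x,\cdot)=r$. In both cases the dilatation at scale $r$ equals
\[
\sup_{z\in S_r}\frac{d_f(x,z)}{d(x,z)}\cdot\sup_{z\in S_r}\frac{d(x,z)}{d_f(x,z)} .
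\]
The sets $S_r$ shrink to $x$, so Lemma \ref{lem:lip} gives the upper bounds. A nondegenerate continuum through $x$ meets $S_r$ for all small $r$, so Lemma \ref{lem:continuum} gives the lower bounds.

By Lemma \ref{lem:Ninv}, \eqref{eq:sandwich} holds $\mu$-a.e.\ on $X$. Since $GG'=ab$, the inequalities \eqref{eq:three} give $H\le CK_{qp}$ and $K_{pq}\le CH^{Q-1}$ for both orders. \qed

\section{Extremal examples}\label{sec:examples}

\subsection{Two metrics on a Laakso space}
The underlying space is a variant of those of Laakso \cite{La}. We choose two metrics on it whose Hausdorff measures can be compared exactly.

Fix $Q>1$, $H\ge1$, an integer $M>2^{Q-1}$, and $\varepsilon>0$ with $(8\varepsilon)^{Q-1}\le1/H$. Choose $n_k\in\{1,M\}$ inductively so that $P_k=n_1\cdots n_k$ satisfies
\[
2^{k(Q-1)}\le P_k<M2^{k(Q-1)} .
\]
The indices with $n_k=M$ have bounded gaps. Put $\delta_k=\varepsilon P_{k-1}^{-1/(Q-1)}$, where $P_0=1$. Then $\delta_k\le\varepsilon2^{1-k}$, and $\delta_k$ is comparable to $2^{-k}$.

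Let $\Sigma=\prod_{k\ge1}\{1,\dots,n_k\}$, with $\varepsilon^{Q-1}$ times the uniform probability measure. A \emph{$k$-cylinder} is obtained by prescribing the first $k-1$ entries. Its measure is $\delta_k^{Q-1}$. Let $m$ be the product measure on $[0,1]\times\Sigma$. We call the first coordinate the height.

Let $W_k$ be the set of odd multiples of $2^{-k}$ in $[0,1]$. Given points $(t,z)$ and $(t',z')$, and a path $\omega$ in $[0,1]$ from $t$ to $t'$, let $l(\omega)$ be its length and
\[
\delta(\omega)=\sup\{\delta_k:z_k\ne z_k'\text{ and }\omega\text{ misses }W_k\},\qquad\sup\emptyset=0 .
\]
Define
\begin{align*}
d_0&=\inf\{l(\omega):\delta(\omega)=0\},\\
d_1&=\inf_\omega\max\{H\,l(\omega),\ \delta(\omega)\},\\
d_2&=\inf_\omega\max\{l(\omega)+(1-1/H)\delta(\omega),\ \delta(\omega)\}.
\end{align*}
Concatenation of paths shows that these are pseudometrics. Clearly $d_2\le d_0$, and
\begin{equation}\label{eq:bilip}
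d_2\le d_1\le Hd_2 .
\end{equation}
A loop of length at most $2^{2-k}$ from any point of $[0,1]$ can visit every $W_j$ with $j\ge k$. Hence $d_0\le Cd_2$. Let $\mathcal L$ be the common metric quotient.

Let $\Gamma_0=[0,1]$, and obtain the graph $\Gamma_k$ by gluing $n_k$ copies of $\Gamma_{k-1}$ at the midpoints of all edges, dividing the measure equally among the copies. Then $(\mathcal L,d_0,m)$ is the inverse limit of these graphs, up to a constant factor in the measure. The graphs have valence at most $2M$. All edges of $\Gamma_k$ have length $2^{-k}$ and the same measure, which is comparable to $2^{-kQ}$. The projection $\mathcal L\to\Gamma_k$ changes distances by $O(2^{-k})$. So $\mathcal L$ is compact, geodesic and Ahlfors $Q$-regular.

The system is admissible in the sense of Cheeger and Kleiner; the ratio in their continuity axiom is $1$ at the glued vertices and $1/n_k$ at the others. By \cite[Theorem 1.1]{CK}, the limit of an admissible system supports a $(1,1)$-Poincar\'e inequality. Regularity and the Poincar\'e inequality pass to $d_1$ and $d_2$ with their Hausdorff measures $\HQ_1$ and $\HQ_2$.

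\begin{lemma}\label{lem:measures}
We have $\HQ_1\le\dfrac HM\,m$ and $\HQ_2\ge\dfrac{\Psi_Q(H)}{MH^{Q-1}}\,m$.
\end{lemma}

\begin{proof}
Let $n_k=M$, $w\in W_k$ and $\delta=\delta_{k+1}$. Call the product of $[w-\frac{\delta}{2H},w+\frac{\delta}{2H}]$ with a $k$-cylinder a \emph{box}. Paths through $w$ show that its $d_1$-diameter is at most $\delta$. Its measure is $(\delta/H)\delta_k^{Q-1}=M\delta^Q/H$.

Every small ball contains a box of comparable measure. By repeatedly removing finitely many boxes, we can therefore cover almost all of an open set $O$ by disjoint, arbitrarily small boxes contained in $O$. The remainder is $\HQ_1$-null by Ahlfors regularity. Hence $\HQ_1(O)\le(H/M)m(O)$, which gives the first inequality.

For the second it suffices to prove
\begin{equation}\label{eq:isodiam}
m(E)\le\frac{MH^{Q-1}}{\Psi_Q(H)}\,D^Q
\end{equation}
for every $E\subset[0,1]\times\Sigma$ of $d_2$-diameter less than $D$. For each pair of points of $E$, choose a path $\omega$ that witnesses $d_2<D$. All these paths lie in one open interval of length $4D$. Call $k$ \emph{coarse} if $2^{-k}\ge4D$. The sets $W_k$ with $k$ coarse are disjoint, and their union is $4D$-separated. So the paths meet $W_k$ for at most one coarse index $k_0$. Split $E$ into at most $M$ parts according to the entry $z_{k_0}$, and let $E'$ be one of the parts.

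Suppose first that all coarse entries are constant on $E'$. Then $E'$ lies over a $k$-cylinder with $2^{-k}<4D$, and its heights fit in an interval of length $D$. Since $\Psi_Q(H)\le H^Q$,
\[
m(E')\le D(8\varepsilon D)^{Q-1}\le D^Q/H\le H^{Q-1}D^Q/\Psi_Q(H).
\]

Otherwise, let $k$ be the first index at which the entries on $E'$ are not constant. It is coarse and different from $k_0$. Put $\delta=\delta_k$. For two points of $E'$ with different $k$-th entries, the chosen path has $\delta(\omega)\ge\delta$. Hence $\delta<D$, and their heights differ by at most
\[
T=D-(1-1/H)\delta .
\]
Divide $E'$ into its nonempty classes according to $z_k$. There are at least two of them and at most $n_k$. Let $a_i$ be the diameter of the set of heights in the $i$-th class. Comparing the top of each of two classes with the bottom of the other gives $a_i+a_j\le2T$ for $i\ne j$. So the mean of the $a_i$ is at most $T$, and
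\[
m(E')\le\sum_ia_i\,\frac{\delta^{Q-1}}{n_k}\le T\delta^{Q-1}.
\]
Write $D=(1+u/H)\delta$ with $u>0$. Then $T=(1+u)\delta/H$, and
\[
m(E')\le H^{Q-1}\frac{1+u}{(H+u)^Q}\,D^Q\le\frac{H^{Q-1}}{\Psi_Q(H)}\,D^Q .
\]
Summing over the parts gives \eqref{eq:isodiam}.
\end{proof}

\subsection{Proof of Theorem \ref{C}}
i). Let $f\colon(\mathcal L,d_2)\to(\mathcal L,d_1)$ be the identity. By \eqref{eq:bilip}, $H_f\le H$ and $H_{f^{-1}}\le H$ everywhere. On each segment $[0,1]\times\{z\}$ we have $d_2=|t-t'|$ and $d_1=H|t-t'|$. By Fubini's theorem, a family of modulus zero contains subsegments of these segments only for a null set of $z$. Hence $|\nabla f|\ge H$ a.e. By Lemma \ref{lem:measures}, $d\lambda/d\mu\le H^Q/\Psi_Q(H)$. So $K_O(f)\ge\Psi_Q(H)$, and Theorem \ref{A} gives equality.

\smallskip
ii). Take $H=1$, so that $d:=d_1=d_2$, and let $0<\eta<1$. Divide the indices into consecutive blocks whose lengths tend to infinity. Define $d'$ in the same way as $d$, but with $\delta_k$ replaced by $\eta\delta_k$ on every second block. Then $\eta d\le d'\le d$. Let $f\colon(\mathcal L,d)\to(\mathcal L,d')$ be the identity.

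There are arbitrarily small $r$ such that no $\delta_k$ in $[r/2,r/\eta]$ has been changed. For these $r$, a path that witnesses $d'<r$ also witnesses $d<r$. Thus $d=r$ implies $d'=r$, and $h_f\equiv1$.

Now let $k$ be the first index of a long modified block. The product of an interval of length $\eta\delta_k$ with a $k$-cylinder has $d'$-diameter at most $\eta\delta_k$ and measure $\eta\delta_k^Q$. Covering by such sets gives $\nu(\mathcal L)\le2\eta^{Q-1}m(\mathcal L)$. On the other hand, $\mu\ge m/M$ by Lemma \ref{lem:measures}, and $|\nabla f|\ge1$ a.e.\ as in i). Hence
\[
K_O(f)\ge\frac{\mu(\mathcal L)}{\nu(\mathcal L)}\ge\frac{\eta^{1-Q}}{2M},
\]
which tends to infinity as $\eta\to0$.

\smallskip
iii). Let $Q=n\ge2$. Romney \cite{Ro} constructed a quasisymmetric homeomorphism from $[0,1]^n$ onto a metric space of finite Hausdorff $n$-measure which sends a set of positive measure to a null set. Let $f$ be its restriction to the open cube, regarded as a map onto its image. Both $f$ and $f^{-1}$ are metrically quasiregular. Theorem \ref{A} i) gives $K_O(f)<\infty$, so Lemma \ref{lem:Ninv} forces $K_I(f)=\infty$. Thus $f$ violates the conclusions of Theorem \ref{A} ii) and Theorem \ref{B} i). Its inverse violates those of Theorem \ref{A} i) and Theorem \ref{B} ii). \qed

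\end{document}
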